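\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{When can subgraphs of a dynamic sparse graph be counted in constant time?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvořák and Tůma showed that in a class with bounded expansion, the number of induced copies of a fixed graph can be maintained under edge updates in polylogarithmic amortized time. We determine exactly for which subgraph-closed classes the time can be made constant. If for every $r$ the class omits the $r$-subdivision of some tree, we give a deterministic data structure of linear size with constant worst-case update and query time. For every other class, in particular for forests and for planar graphs, we prove an unconditional lower bound of $\Omega(\log^* n/\log\log^* n)$ amortized cell probes per operation. If edges are only added, then constant amortized time is possible in every class with bounded expansion.
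\end{abstract}

\section{Introduction}

Searching for a pattern $H$ in a graph $G$ is hard in general, already for cliques~\cite{karp}. It becomes much easier when $G$ is sparse. For fixed $H$, linear time suffices in planar graphs, as shown by Eppstein~\cite{epp}, and in all classes with bounded expansion, as shown by Nešetřil and Ossona de Mendez~\cite{grad}. Dvořák, Král' and Thomas~\cite{dkt} extended this to first-order properties. They also gave a data structure in which the edges of a graph known in advance can be switched off and on in constant time.

Arbitrary updates were handled by Dvořák and Tůma~\cite{dt}. As long as the $n$-vertex graph $G$ stays in a class with bounded expansion, their data structure reports the number of induced copies of $H$ in constant time, and its amortized update time is $O(\log^{\binom{|V(H)|}{2}-1}n)$. Bosek, Nadara, Pilipczuk and Zych-Pawlewicz~\cite{bnpz} later showed how to report a copy as well.

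The logarithms come from the algorithm of Brodal and Fagerberg~\cite{bf} for maintaining an orientation with bounded in-degree. Its analysis was recently improved by Hiken and Wein~\cite{hw}, by Dhulipala~\cite{dhu}, and by Domingues, Erman, Nguyen and Solomon~\cite{dens}. Substituting the last of these results into~\cite{dt} gives amortized update time $O(\log^{(k)}n)$ for every fixed $k$, where $\log^{(k)}$ is the $k$ times iterated logarithm. In the other direction, Dhulipala and Gowda~\cite{dg} proved that such an orientation of a forest needs $\Omega(2^{\log^*n})$ amortized edge reversals per update. This limits one method, but it says nothing about data structures that keep no orientation. So it remained open whether subgraphs can be counted with constant update time.

We answer this question for every class closed under subgraphs. The \emph{$r$-subdivision} of a graph is obtained by replacing each edge by a path with exactly $r$ internal vertices. Call a subgraph-closed class \emph{tree-universal} if for some $r\ge0$ it contains the $r$-subdivisions of all trees.

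\begin{thm}\label{thm:main}
Let $\G$ be a class of graphs closed under subgraphs. For a fixed graph $H$, consider data structures that represent an $n$-vertex graph $G\in\G$ and support the following operations.
\begin{itemize}
\item Report how many induced subgraphs of $G$ are isomorphic to $H$.
\item Add an edge, provided that the resulting graph belongs to $\G$.
\item Remove an edge.
\end{itemize}
\begin{enumerate}
\item[(a)] If $\G$ is not tree-universal, then for every $H$ there is a deterministic data structure that performs each operation in worst-case time $O(1)$. It takes space $O(n)$ and is initialized in time $O(n)$.
\item[(b)] If $\G$ contains the $r$-subdivisions of all trees and $H$ is the path with $3r+5$ vertices, then every data structure needs amortized time $\Omega(\log^*n/\log\log^*n)$ per operation. This holds in the cell-probe model with cells of $O(\log n)$ bits, even with Las Vegas randomization and unlimited initialization time.
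\end{enumerate}
\end{thm}

Part (a) removes the logarithms, the amortization and the hashing from the theorem of Dvořák and Tůma. It applies to classes of bounded pathwidth and to classes of bounded h-index, and more generally whenever some tree is excluded as a topological minor. Constant update time was known for bounded degree, even for counting answers to first-order queries~\cite{bks}, for bounded h-index and patterns with at most four vertices~\cite{egst}, and for testing monadic second-order properties in bounded tree-depth~\cite{dktu}. A stronger condition on subdivided trees was studied for static model checking by Gajarský et al.~\cite{gpsst}.

By part (b), the hypothesis of (a) cannot be weakened. For example, five-vertex paths in a forest cannot be counted in constant time per operation. To our knowledge, no superconstant lower bound was known for counting subgraphs in any class with bounded expansion. In view of the upper bound above, (b) cannot be improved to any fixed iterate of the logarithm in such classes.

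We derive (b) from a trade-off for the \emph{neighborhood sum problem}. Here we represent a forest on $n$ vertices with vertex weights in $\{0,\ldots,n-1\}$. Initially there are no edges and all weights are zero. An update adds an edge, removes an edge or sets a weight, and a query asks for the total weight of the neighbors of a vertex.

\begin{thm}\label{thm:sums}
If a Las Vegas data structure with cells of $O(\log n)$ bits solves the neighborhood sum problem with amortized update time $t_u$ and amortized query time $t_q$, then
$$t_q\log(2t_ut_q)=\Omega(\log^*n).$$
In particular, constant query time forces $t_u=2^{\Omega(\log^*n)}$.
\end{thm}

An orientation with bounded in-degree gives constant query time for this problem, so the last claim is a cell-probe counterpart of the result of Dhulipala and Gowda. Our hard update sequence is a variant of theirs.

The lower bound depends on interleaving additions and removals. Without this, constant time is possible in the full generality of bounded expansion.

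\begin{thm}\label{thm:host}
Let $\G$ be a class with bounded expansion and let $H$ be a fixed graph. There is a deterministic data structure of size $O(n)$ that reports the number of induced copies of $H$ in time $O(1)$ and, starting from the edgeless graph, processes $q$ edge updates in total time $O(n+q)$, provided that all edges ever added belong to one graph $G^*\in\G$. The graph $G^*$ is not known to the data structure.
\end{thm}

Section~\ref{sec:def} collects the tools that we use. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, the latter together with Theorem~\ref{thm:sums}. Theorem~\ref{thm:host} is proved in Section~\ref{sec:ext}.

\section{Definitions and auxiliary results}\label{sec:def}

All graphs are simple, and a directed graph has at most one arc between any two vertices. Logarithms are binary, and $\log^*n$ is the number of times the logarithm must be applied to $n$ to get a number at most $1$. Algorithms run on a word RAM with words of $\Theta(\log n)$ bits. Hidden constants may depend on $\G$ and $H$.

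A class has \emph{bounded expansion} if for every $r$ there is a bound on the average degree of all graphs $F$ such that a member of the class contains a subdivision of $F$ with at most $r$ new vertices on each edge; see~\cite{subdiv} for the equivalence with the original definition. Graphs of large average degree contain any given tree, so the classes of Theorem~\ref{thm:main}(a) have bounded expansion.

A \emph{fraternal augmentation} of a directed graph is obtained by adding one arc, in either direction, between every two non-adjacent vertices with a common out-neighbor. An \emph{augmentation sequence} of $G$ is a sequence $\vec G_0\subseteq\cdots\subseteq\vec G_h$ in which $\vec G_0$ is an orientation of $G$ and every further term is a fraternal augmentation of the preceding one. We use the counting part of the construction of Dvořák and Tůma unchanged. The following statement summarizes Section~3 of the arXiv version of~\cite{dt}; the tables are those denoted there by $S(C,\ldots)$.

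\begin{thm}[Dvořák and Tůma]\label{thm:dt}
For every graph $H$ there is an integer $h$ such that for every fixed $D$, there is a deterministic data structure with the following properties.
\begin{itemize}
\item It represents directed graphs $\vec G_0\subseteq\cdots\subseteq\vec G_h$ on $n$ vertices with in-degrees at most $D$, and it adds or removes an arc in $O(1)$ steps.
\item Whenever these graphs form an augmentation sequence of a graph $G$, it reports the number of induced copies of $H$ in $G$ in $O(1)$ steps.
\item A step is a RAM instruction or an access to one of $O(1)$ tables, indexed by tuples of at most $|V(H)|$ vertices. Only non-zero entries are stored. An entry is zero unless the vertices of its tuple have a common out-neighbor in $\vec G_h$, and removing an arc creates no new non-zero entry.
\item Apart from the tables it takes space $O(n)$, and it is initialized for edgeless graphs in time $O(n)$.
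\end{itemize}
\end{thm}

For the lower bounds we use the \emph{cell-probe model} of Yao~\cite{yao}. The memory consists of cells whose addresses and contents have $O(\log n)$ bits. An operation receives its arguments and may use random bits. It reads and writes cells adaptively, and only these \emph{probes} are counted. Nothing but the memory is kept between operations. A \emph{Las Vegas} data structure never gives a wrong answer. It has amortized update time $t_u$ and query time $t_q$, where $t_u$ and $t_q$ are positive integers, if every fixed sequence of $a$ updates and $b$ queries takes at most $at_u+bt_q+t_0$ probes in expectation. Here $t_0$ is an arbitrary function of $n$.

We also need a standard bound on the rank. It follows by applying the Cauchy--Schwarz inequality to the non-zero eigenvalues.

\begin{lemma}\label{lem:trace}
Every real symmetric matrix $B$ satisfies $(\tr B)^2\le\rank(B)\sum_{i,j}B_{ij}^2$.
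\end{lemma}

\section{Data structure with constant update time}\label{sec:upper}

Throughout this section, $\G$ is closed under subgraphs and is not tree-universal. By Theorem~\ref{thm:dt}, we have two tasks. We must maintain an augmentation sequence with bounded in-degrees in constant time, and we must implement the tables.

\subsection{Orienting systems of paths}

The edges of an augmentation correspond to short paths of $G$ that do not overlap much. An \emph{$(\ell,c)$-system} in $G$ is a graph $F$ on $V(G)$ together with, for each $e\in E(F)$, a path $P_e$ in $G$ of length at most $\ell$ joining the ends of $e$, such that every vertex is an internal vertex of at most $c$ of these paths.

We orient systems by repeatedly peeling off vertices of small degree, a standard procedure (see e.g.~\cite{be}). In our setting it ends after a bounded number of rounds.

\begin{lemma}\label{lem:peel}
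Let $T$ be a tree with $a$ vertices whose $(\ell-1)$-subdivision is not a subgraph of $G$. Let $F$ be an $(\ell,c)$-system in $G$ whose paths all have length exactly $\ell$, and let $N=(c+1)\ell a$. Put $E_0=E(F)$, and let $E_{i+1}$ consist of the edges of $E_i$ both of whose ends are incident with more than $N$ edges of $E_i$. Then $E_a=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $E_a\ne\emptyset$. Number the vertices of $T$ as $t_1,\ldots,t_a$ so that each $t_s$ with $s\ge2$ has exactly one earlier neighbor. We embed the subdivision of $T$ in $G$ greedily, making sure that the image of $t_s$ is incident with an edge of $E_{a-s+1}$. Map $t_1$ to an end of an edge of $E_a$.

For $s\ge2$, let $x$ be the image of the earlier neighbor of $t_s$. It is incident with an edge of $E_{a-s+2}$, and hence with more than $N$ edges of $E_{a-s+1}$. At most $\ell a$ vertices have been used so far, and each of them other than $x$ lies on the paths of at most $c+1$ of these edges. So one of these edges $e$ has a path that meets the used vertices only in $x$. We add $P_e$ to the embedding and map $t_s$ to its other end. In the end we obtain the $(\ell-1)$-subdivision of $T$ in $G$, a contradiction.
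\end{proof}

The assumption on $\G$ does not concern trees whose edges are subdivided unequally. For this reason we treat each path length separately.

\begin{lemma}\label{lem:orient}
For all $\ell$ and $c$ there are a constant $D$ and a deterministic data structure of size $O(n)$ that maintains an orientation of a graph $F$ with in-degrees at most $D$, as long as $F$ is an $(\ell,c)$-system in some graph of $\G$. It finds an edge with given ends, removes an edge, or adds an edge with its path, in worst-case time $O(1)$, and it reports the reversed edges.
\end{lemma}
\begin{proof}
We split $F$ into $\ell$ systems according to the lengths of the paths and orient them independently. Thus we may assume that all paths have length $\ell$. Choose a tree $T$ whose $(\ell-1)$-subdivision is not in $\G$, and use the notation of Lemma~\ref{lem:peel}. Each edge belongs to $E_i\setminus E_{i+1}$ for exactly one $i<a$. We direct it towards an end incident with at most $N$ edges of $E_i$, preferring the end with the smaller number. The in-degrees are then at most $aN$.

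For each vertex and each $i$ we store a doubly linked list of the incident edges of $E_i$, and its length. We also store the list of incoming edges of each vertex. An edge can then be found by scanning two lists of bounded length.

Consider the addition or removal of one edge in $E_i$. It can affect another edge of $E_i$, by changing its direction or its membership in $E_{i+1}$, only if the degree in $E_i$ of their common end passes between $N$ and $N+1$. Such an end has at most $N+1$ edges in its list. Hence each change of $E_i$ makes us reconsider at most $2N+3$ edges. We process $E_0,\ldots,E_{a-1}$ in this order. There are at most $(2N+3)^i$ changes of $E_i$, so the total time is bounded.
\end{proof}

\subsection{Augmented graphs}

\begin{lemma}\label{lem:aug}
For every fixed $h$, an augmentation sequence $\vec G_0\subseteq\cdots\subseteq\vec G_h$ of a graph $G\in\G$ with bounded in-degrees can be maintained deterministically in space $O(n)$ and in worst-case time $O(1)$ per update.
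\end{lemma}
\begin{proof}
We show by induction on $i$ how to maintain $\vec G_i$ with in-degrees at most a constant $D_i$, together with paths that make it a $(2^i,c_i)$-system in $G$ for a constant $c_i$. After each update we output a list of removals followed by a list of additions that transform the old $\vec G_i$ into the new one. An arc whose direction, path or index of first appearance has changed is listed as removed and added again. For $i=0$ we use Lemma~\ref{lem:orient}, as $G$ is a $(1,0)$-system in itself.

Given $\vec G_i$, let $F$ be the graph formed by all pairs $uv$ of distinct vertices with a common out-neighbor in $\vec G_i$, whether they are adjacent or not. For each such pair we keep a doubly linked list of the common out-neighbors. We select one of them, say $w$, and let the path of $uv$ be a path from $u$ to $v$ in the union of the paths of the arcs $(u,w)$ and $(v,w)$. Each of its internal vertices is $w$ or is internal on one of these two paths. A vertex is selected by at most $D_i^2$ pairs, and an arc is used by at most $D_i$ pairs. Hence $F$ is a $(2^{i+1},c)$-system for $c=D_i^2+c_iD_i$.

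We orient $F$ by Lemma~\ref{lem:orient}, with in-degrees at most $D$. To obtain $\vec G_{i+1}$, we add to $\vec G_i$ those arcs of $F$ whose ends are not adjacent in $\vec G_i$. This is a fraternal augmentation, and we can take $D_{i+1}=D_i+D$ and $c_{i+1}=c_i+c$.

To update $F$, we apply the listed changes one at a time to a private copy of $\vec G_i$. When an arc $(u,w)$ is removed or added, we go through the other in-neighbors $v$ of $w$ and remove $w$ from, or add it to, the list of $uv$. For this purpose $w$ keeps pointers to its at most $D_i^2$ occurrences in the lists. If the list becomes empty, we remove $uv$ from $F$. If the pair is new or has lost its selected vertex, we select a vertex of the list, compute the path, and insert or reinsert $uv$ in $F$.

During the removals, all paths of $F$ come from arcs of the old $\vec G_i$. During the additions, they all come from arcs of the new one. Thus $F$ is always a $(2^{i+1},c)$-system in the old or in the new graph $G$, and Lemma~\ref{lem:orient} applies. Finally, $\vec G_{i+1}$ can change only at pairs that changed in $\vec G_i$ or in the oriented graph $F$, and we list the old and new arcs at these pairs. Each change of $\vec G_i$ therefore costs constant time and causes $O(1)$ changes of $\vec G_{i+1}$. The lists of common out-neighbors have total length at most $D_i^2n$.
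\end{proof}

\subsection{Induced subgraphs}\label{sec:tables}

In~\cite{dt} the tables are stored by hashing. One more augmentation makes this unnecessary. Call a vertex $y$ of a tournament a \emph{king} if it can be reached from every vertex by a directed path of length at most two. A vertex $y$ of maximum in-degree is a king~\cite{landau}: a vertex with no such path would have $y$ and all in-neighbors of $y$ as its own in-neighbors.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $h$ from Theorem~\ref{thm:dt}, and maintain $\vec G_0,\ldots,\vec G_{h+1}$ by Lemma~\ref{lem:aug}, with in-degrees at most $D$. The set $Y$ of vertices in the tuple of a non-zero table entry has a common out-neighbor in $\vec G_h$, and so it induces a tournament in $\vec G_{h+1}$. We store the entry in a list attached to a king of this tournament. At most $1+D+D^2$ vertices can reach a given vertex in at most two steps, so all lists have bounded length. To access an entry, we scan the lists of all vertices of its tuple.

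An update is processed in four stages.
\begin{enumerate}
\item Compute the new augmentation sequence and the lists of removed and added arcs.
\item Perform the removals in the data structure of Theorem~\ref{thm:dt}. This creates no entries.
\item Move every remaining entry that is not stored at a king with respect to the new $\vec G_{h+1}$ to such a king.
\item Perform the additions, placing new entries according to the new $\vec G_{h+1}$.
\end{enumerate}
Only the third stage needs an explanation. The set $Y$ of a remaining entry induces a tournament in both the old and the new $\vec G_{h+1}$. Suppose that the entry is stored at a vertex $y$ that is no longer a king, and that no arc incident with $y$ has changed. Then some $a\in Y$ with $(y,a)\in E(\vec G_{h+1})$ has lost its path of length two to $y$, so $a$ is an end of a changed arc. Hence it suffices to inspect the lists at the ends of the changed arcs and at their in-neighbors. This takes constant time per changed arc.

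All operations thus take worst-case time $O(1)$, and the space is $O(n)$. Since $G$ has an orientation with bounded in-degrees, it has $O(n)$ edges, and we initialize the structure by adding them one by one.
\end{proof}

\section{Lower bound}\label{sec:lower}

We first reduce neighborhood sums to counting paths. We then construct an update sequence during which the number of essentially different queries that could be asked is much larger than the number of updates. Finally, we regard all values written during the sequence as one static data structure. If the operations were fast, a small sample of these values would reveal more information about the weights than it can hold.

\subsection{From subgraphs to neighborhood sums}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b), assuming Theorem~\ref{thm:sums}]
Suppose that each operation takes amortized time $t$. Let $F$ be an instance of the neighborhood sum problem with $n'=\lfloor n^{1/4}\rfloor$ vertices. For each vertex $v$ and each $x\in\{0,\ldots,n'-1\}$, add a separate star with $x$ leaves. Join $v$ to the center of the one among its stars for which $x$ is the weight of $v$. Call the resulting forest $F^+$.

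Let $G$ be the $r$-subdivision of $F^+$, padded with isolated vertices to $n$ vertices. Among the vertices of $G$ we reserve $r$ subdividing vertices for each edge that can occur in $F^+$, and one isolated vertex $z$. Only $O(n'^3)$ vertices are needed, so this is possible for large $n$. An update of $F$ is simulated by at most $2r+2$ updates of $G$, with removals done first. Every graph that occurs is a subgraph of the $r$-subdivision of a tree, and so is $G+zv$ for $v\in V(F)$. Hence they all belong to $\G$.

To answer a query at $v$, we ask for the number of copies of $H$ in $G$ and in $G+zv$, and then we remove $zv$. All paths in a forest are induced, and $H$ has $3r+4$ edges. So the difference of the two answers is the number of vertices at distance $3r+3$ from $v$ in $G$, that is, at distance three from $v$ in $F^+$. These are the leaves of the stars joined to the neighbors of $v$, and some other vertices whose number does not depend on the weights. We learn the latter number from a second copy of the data structure, in which all weights stay zero.

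This solves the neighborhood sum problem with $t_u,t_q=O(t)$. By Theorem~\ref{thm:sums}, we have $t\log(2t)=\Omega(\log^*n')=\Omega(\log^*n)$, and the claim follows.
\end{proof}

\subsection{Schedules}

Let $\Gamma$ be a bipartite graph with parts $U$ and $V$. Consider a word whose letters are vertices of $\Gamma$ and symbols $+e$ and $-e$ for $e\in E(\Gamma)$. Each $+e$ and each $-e$ occurs exactly once, with $+e$ first, and we say that $e$ is \emph{present} between them. The word is a \emph{$K$-fold schedule} for $\Gamma$ if
\begin{itemize}
\item the edges present at any moment form a forest, and
\item for every edge $e=uv$ with $u\in U$ and $v\in V$, the occurrences of $u$ and $v$ form the word $(uvu)^K$, and $e$ is present at every occurrence of $v$.
\end{itemize}

The next lemma is a variant of~\cite[Lemma 3]{dg}, and the doubling of a schedule by its reversal comes from there. Dhulipala and Gowda trace this idea to Cohen et al.~\cite{clnss}. We need unequal degrees and no $4$-cycles, so we give a proof, using a different covering graph.

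\begin{lemma}\label{lem:schedule}
For all positive integers $D$, $d$ and $j$, there is a bipartite graph without $4$-cycles that has a $2^j$-fold schedule, in which the vertices of $U$ have degree $d$ and the vertices of $V$ have degree $D$. Its number $m$ of edges satisfies $m\ge Dd$ and $\log^*(4m)\le j+\log^*(4Dd)$.
\end{lemma}
\begin{proof}
The complete bipartite graph with $|U|=D$ and $|V|=d$ has the following $1$-fold schedule. List the vertices of $U$. Then for each $v\in V$ in turn, add the edges at $v$, write $v$, and remove these edges. Finally, list $U$ again.

Suppose that $\Gamma$ has edge set $E$ and a $K$-fold schedule $\sigma_1\ldots\sigma_L$. We construct a graph $\Gamma'$ with the same degrees, with $|E|2^{|E|}$ edges, without $4$-cycles, and with a $2K$-fold schedule. Since $4|E|2^{|E|}\le2^{4|E|}$, applying this step $j$ times proves the lemma.

The vertices of $\Gamma'$ are the pairs $(y,\pi)$ with $y\in V(\Gamma)$ and $\pi\in\{0,1\}^E$. Let $\pi^e$ denote $\pi$ with the coordinate $e$ changed. For each $e=uv\in E$ with $u\in U$ and each $\pi$, there is an edge $(e,\pi)$ joining $(u,\pi)$ with $(v,\pi^e)$, called a \emph{copy} of $e$. The vertex $(y,\pi)$ is incident with exactly one copy of each edge at $y$. Thus the degrees are preserved, and a cycle of $\Gamma'$ projects to a closed walk in $\Gamma$ in which consecutive edges are distinct. This walk uses each edge $e$ an even number of times, because the coordinate $e$ changes exactly along the copies of $e$. A closed walk of length four with distinct consecutive edges is a $4$-cycle and uses its edges once. Hence $\Gamma'$ has no $4$-cycle.

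An \emph{$i$-cube} is a subset of $\{0,1\}^E$ obtained by fixing the coordinates $f$ for which $-f$ occurs among $\sigma_1,\ldots,\sigma_{i-1}$. For each $i$-cube $A$ we define a word $B(i,A)$, called a \emph{block}. The block $B(L+1,A)$ is empty. For $i\le L$ there are three cases.
\begin{itemize}
\item If $\sigma_i$ is a vertex $y$, we list the vertices $(y,\pi)$ for $\pi\in A$, write $B(i+1,A)$, and list the same vertices again.
\item If $\sigma_i=+e$, we add the edges $(e,\pi)$ for $\pi\in A$, write $B(i+1,A)$, and remove these edges.
\item If $\sigma_i=-e$, we split $A$ into $A_0$ and $A_1$ according to the coordinate $e$, and write $B(i+1,A_0)B(i+1,A_1)$.
\end{itemize}
We claim that $B(1,\{0,1\}^E)$ is a $2K$-fold schedule. For each $i$ the $i$-cubes partition $\{0,1\}^E$, so every edge is added once and removed once.

Consider an edge $(e,\pi)$ with $e=uv$. All occurrences of $v$ in the old schedule precede $-e$, and up to that point a cube contains $\pi$ if and only if it contains $\pi^e$. So all occurrences of $(u,\pi)$ and $(v,\pi^e)$ are produced by the nested blocks whose cubes contain $\pi$. They form the word $(uvu)^K$ followed by its reversal, which is $(uvu)^{2K}$. Since $+e$ precedes every $v$, the edge $(e,\pi)$ is present at every occurrence of $(v,\pi^e)$.

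It remains to show that the edges present at a given moment form a forest. They were added by nested blocks. Choose $\tau$ in the cube of the innermost one. Then
\begin{equation}\label{eq:agree}
\text{if $(e,\pi)$ is present and $-f$ precedes $+e$, then $\pi_f=\tau_f$.}
\end{equation}
Suppose that the present edges contain a cycle. Among the edges of its projection, let $f$ be the one removed first in the old schedule. The cycle contains at least two copies of $f$. They cut it into paths on which the coordinate $f$ is alternately $0$ and $1$. Let $Q$ be one of these paths on which it differs from $\tau_f$.

For each edge $e$ in the projection of $Q$, the letter $+e$ precedes $-f$ by~\eqref{eq:agree}, and $-e$ follows $-f$ by the choice of $f$. So in the old schedule, $f$ and all these edges are present just before $-f$, and they form a forest. Now $Q$ together with the two copies of $f$ at its ends projects to a walk in this forest with distinct consecutive edges. Such a walk is a path, yet it uses $f$ twice. This is a contradiction.
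\end{proof}

\subsection{Sampling}

The following lemma combines cell sampling~\cite{ptw,larsen} with a rank bound for matrices whose rows have small intersections, in the spirit of~\cite{bdwy}. In the application, the rows are queries, and $Q_\rho$ is the set of written values read by the query $\rho$.

\begin{lemma}\label{lem:sample}
Let $M$ be a $0/1$ matrix with $D^2m/2$ rows, with exactly $D$ ones in each row and at most $D^3$ ones in each column, such that any two rows have at most one common one. Let $k$ be a positive integer, $s\ge1$ and $0<\eps\le1$. Suppose that each row $\rho$ is assigned a set $Q_\rho\subseteq X$ with $|Q_\rho|\le k$, where $|X|\le sm$. If
\begin{equation}\label{eq:large}
D^2\ge\frac{2k^2}{\eps}\left(\frac{2s}{\eps}\right)^k,
\end{equation}
then there are a set $C\subseteq X$ and a set $R$ of rows such that $Q_\rho\subseteq C$ for all $\rho\in R$, and the submatrix $M_R$ formed by these rows has real rank at least $m/8+|C|/(8\eps)$.
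\end{lemma}
\begin{proof}
Put $b=D^2m/2$, $g=kD^2/\eps$, $p=\eps/(2s)$ and $\delta=p^k$. Call an element of $X$ \emph{heavy} if it lies in $Q_\rho$ for more than $g$ rows $\rho$. There are at most $kb/g=\eps m/2$ heavy elements. Let $Q'_\rho$ consist of the non-heavy elements of $Q_\rho$, padded to size exactly $k$ by dummy elements private to $\rho$.

Select each non-heavy or dummy element independently with probability $p$. Let $C$ consist of the heavy and the selected elements of $X$, and let $R$ consist of the rows $\rho$ such that all of $Q'_\rho$ is selected. Then $Q_\rho\subseteq C$ for $\rho\in R$, and $\E|C|\le\eps m/2+psm=\eps m$.

Let $B=M_RM_R^T$, and let $\Phi$ be the sum of the squares of its entries. Each row belongs to $R$ with probability $\delta$, so $\E\tr B=\delta bD$. The off-diagonal entries of $B$ are $0$ or $1$, and a row $\rho$ has a common one with at most $D^4$ other rows $\rho'$. If $Q'_\rho$ and $Q'_{\rho'}$ are disjoint, then both rows belong to $R$ with probability $\delta^2$. These sets intersect for at most $kg$ rows $\rho'$, and then the probability is at most $\delta$. By~\eqref{eq:large}, we have $D^2+kg\le2k^2D^2/\eps\le\delta D^4$. Therefore
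$$\E\Phi\le b(\delta D^2+\delta kg+\delta^2D^4)\le2\delta^2bD^4.$$

By Lemma~\ref{lem:trace} and the Cauchy--Schwarz inequality, $(\E\tr B)^2\le(\E\rank B)(\E\Phi)$. As $\rank B=\rank M_R$, we obtain
$$\E\rank M_R\ge\frac{(\delta bD)^2}{2\delta^2bD^4}=\frac m4.$$
Hence $\rank M_R-|C|/(8\eps)$ has expectation at least $m/8$, and some outcome is as required.
\end{proof}

\subsection{Encoding the weights}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Assume that $n$ is large. Let $j=3\lfloor(\log^*n)/6\rfloor$ and $D=2^{j/3}$. If $t_u>D^2$, then $\log t_u=\Omega(\log^*n)$ and we are done. So assume that $\eta=t_u/D^2$ is at most $1$.

Lemma~\ref{lem:schedule} with $d=D^3=2^j$ gives a graph $\Gamma$ with $m$ edges and a $D^3$-fold schedule. Since $\log^*(4m)\le(1/2+o(1))\log^*n$, we have $D^4\le m\le\log\log n$. We place $\Gamma$ on some of the $n$ vertices. Its parts have sizes $|U|=m/D^3$ and $|V|=m/D$. The schedule therefore has $2m$ edge letters, $2m$ letters from $U$, and $D^2m$ letters from $V$. We call the occurrences of the letters from $V$ \emph{tests}.

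\medskip\noindent\emph{The operations.}
Let $W=2^{\lfloor\log n\rfloor}$. A \emph{round} goes through the schedule as follows. At an edge letter we add or remove the edge. At a letter $u\in U$ we set the weight of $u$ to a new uniformly random element of $\{0,\ldots,W-1\}$. At a test we query its vertex with probability $\eta$. All these choices are independent. A round starts and ends with no edges, so it can be repeated.

Let $x\in\{0,\ldots,W-1\}^{2m}$ be the vector of the weights chosen in a round. At a test of a vertex $v$, all $D$ edges at $v$ are present, and the weights of all neighbors of $v$ have been set in this round. Thus the vector of the correct answers to all tests is $Mx$, for a fixed $0/1$ matrix $M$ with $D$ ones in each row. Two tests of the same vertex involve no common coordinate of $x$, since all neighbors get new weights in between. It follows that each column has at most $D^3$ ones. Tests of different vertices involve at most one common coordinate, since $\Gamma$ has no $4$-cycle.

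\medskip\noindent\emph{Fixing a cheap round.}
A round has $4m$ updates and, in expectation, $t_um$ queries. Their amortized cost is at most $5t_ut_qm$. If we perform sufficiently many rounds, the term $t_0$ becomes negligible, and so in some round the number $S$ of probes satisfies $\E S\le6t_ut_qm$. From now on we consider this round.

For a test $\rho$, let $c_\rho$ be the number of probes that the query would make if it were asked at this point. We attach a string of random bits to each position of the schedule, so that $c_\rho$ is defined whether or not the query is asked. The decision to ask it is independent of $c_\rho$, and hence $\eta\,\E\sum_\rho c_\rho\le\E S$. Consequently,
$$\E\Bigl(S+\eta\sum_\rho c_\rho\Bigr)\le12t_ut_qm.$$
Fix all random choices other than the vector $x$ of this round, including those of the data structure, so that this inequality still holds. This also fixes the memory at the start of the round.

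Call $x$ \emph{good} if $S+\eta\sum_\rho c_\rho\le24t_ut_qm$. By Markov's inequality, at least half of all vectors are good. Put $k=48t_q$ and $s=t_uk$. For good $x$, we have $S\le sm$, and the average of $c_\rho$ over the $D^2m$ tests is at most $k/2$. So we can choose $D^2m/2$ tests with $c_\rho\le k$.

\medskip\noindent\emph{The encoding.}
A \emph{write} is a triple consisting of a position in the schedule, the address of a cell written by the operation performed at this position, and the content of the cell after that operation. The schedule has fewer than $W$ letters. Hence there is a constant $\gamma\ge1$ such that any set $C$ of writes has a self-delimiting description with at most $\gamma|C|\log W+1$ bits. Let $\eps=1/(8\gamma)$, and suppose for a contradiction that~\eqref{eq:large} holds.

Let $x$ be good, and let $X$ be the set of the writes of the round, so that $|X|\le sm$. For each chosen test $\rho$, consider the cells that its query would probe and that were written earlier in the round. Let $Q_\rho$ consist of the last write before $\rho$ to each of these cells. Apply Lemma~\ref{lem:sample} to the rows of the chosen tests, obtaining $C$ and $R$. Let $J$ be the lexicographically first set of columns that forms a basis of the column space of $M_R$. We encode $x$ by
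\begin{itemize}
\item the set $R$, using one bit for each test,
\item the set $C$, and
\item the coordinates of $x$ outside $J$.
\end{itemize}

This determines $x$. Indeed, we can simulate the query of each test $\rho\in R$. When it first probes a cell, we use the content given by the latest write to this cell in $C$ that precedes $\rho$. If there is none, we use the content at the start of the round. This is correct because $Q_\rho\subseteq C\subseteq X$. The data structure never errs, so we learn $M_Rx$. The columns in $J$ are linearly independent, and thus the remaining coordinates of $x$ are determined.

Since $|J|\ge m/8+\gamma|C|$, the length of the encoding is at most
$$D^2m+\gamma|C|\log W+1+(2m-|J|)\log W\le2m\log W-\frac m8\log W+D^2m+1.$$
As $D^2\le\log\log n$, this is at most $2m\log W-2$. There are fewer than $W^{2m}/2$ strings of at most this length, but at least $W^{2m}/2$ good vectors. This contradiction shows that~\eqref{eq:large} fails. Taking logarithms, we get $j=O(k\log(2s))=O(t_q\log(2t_ut_q))$, as required.
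\end{proof}

\section{Extensions}\label{sec:ext}

In the hard sequence, the graph is a forest at each moment, but the union of all these forests has large average degree. We now show that constant amortized time is possible when the union itself belongs to a class with bounded expansion. This covers sequences that only add edges, and sequences that only remove edges from an initial graph.

We use the following result of Zhu~\cite{zhu} on weak coloring numbers. If $\G$ has bounded expansion, then for each $\ell$ there is a constant $\omega$ such that the vertices of each graph in $\G$ can be linearly ordered as follows: for every vertex $v$, there are at most $\omega$ vertices $z$ such that $z$ is the least vertex of some path of length at most $\ell$ from $v$ to $z$.

\begin{proof}[Proof of Theorem~\ref{thm:host}]
In Section~\ref{sec:upper}, the assumption on the class was used only through Lemma~\ref{lem:orient}. All other work takes constant time for each change of an oriented system, and the number of augmentations is bounded. Every system that occurs is now a system in $G^*$. So it suffices to maintain an orientation with bounded in-degrees of an initially empty $(\ell,c)$-system $F$ in $G^*$, in constant amortized time.

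For the analysis only, order the vertices of $G^*$ as above. Call an arc of $F$ \emph{correct} if it is directed towards its larger end. Consider an edge $uv$ with $u<v$, and let $z$ be the least vertex of its path. For given $v$ there are at most $\omega$ possibilities for $z$, and $z$ is either $u$ or an internal vertex of the path. Hence at any moment at most $\Delta=(c+1)\omega$ correct arcs enter $v$.

We use the algorithm and the potential argument of Brodal and Fagerberg~\cite{bf}. A new edge is directed arbitrarily. As long as some vertex has in-degree $p>4\Delta$, we reverse all arcs entering it. This takes time $O(p)$ and decreases the number of incorrect arcs by at least $p-2\Delta\ge p/2$. An addition increases this number by at most one, and a removal does not increase it. The total number of reversals is thus at most twice the number of additions. Between operations the in-degrees are at most $4\Delta$, so edges can again be found in constant time.
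\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} decides when the update time is constant, but it does not give the exact order of growth in the other case. For tree-universal classes with bounded expansion, the complexity is at least $\Omega(\log^*n/\log\log^*n)$ and is below every fixed iterate of the logarithm. We expect a lower bound of $2^{\Omega(\log^*n)}$. Theorem~\ref{thm:sums} gives it for neighborhood sums with constant query time. The loss for subgraphs arises because our reduction simulates a query by updates.

The lower bound uses the fact that the answers have $\Omega(\log n)$ bits. We do not know whether the mere presence of a fixed subgraph in a dynamic forest or planar graph can be tested with constant update time.

Finally, the bound of Theorem~\ref{thm:host} is amortized. Can it be achieved in the worst case, at least when edges are only added?

\end{document}
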